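# Necessary and sufficient conditions for asymptotically optimal prediction of random fields with estimated covariance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kriging requires the mean and covariance of a random field. In practice both are estimated from the single realization that is being interpolated. We determine exactly when this can be done at no asymptotic cost. Let $\mathcal P$ be any family of Gaussian models on a compact metric space. We prove that some data-driven predictor is asymptotically optimal, uniformly over all linear functionals, for every model in $\mathcal P$ and every admissible infill design, if and only if $\mathcal P$ is separable with respect to relative error in second moments. In that case kriging with a suitable estimated model is such a predictor, and its prediction variances are asymptotically correct. Otherwise no method achieves both properties on any admissible design. No stationarity, parametrization or identifiability is assumed. The condition holds for large nonparametric classes of nonstationary fields. It fails when their smoothness is an unknown real number. For that case we show, on polynomially separated designs, that optimal prediction with correct variances is possible down to every polynomial spatial resolution, and at no finer one.

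## 1. Introduction

Kriging is the standard method for interpolating spatial data. Let $Z$ be a Gaussian random field on a compact space $\mathcal X$, with mean function $m$ and covariance function $\varrho$, observed at $x_1,\dots,x_n$. The best predictor of $Z(x^*)$ and its mean squared error are

$$
m(x^*)+\mathbf c_n^\top\mathbf\Sigma_n^{-1}(\mathbf Z_n-\mathbf m_n)
\qquad\text{and}\qquad
\varrho(x^*,x^*)-\mathbf c_n^\top\mathbf\Sigma_n^{-1}\mathbf c_n. \tag{1.1}
$$

Here $\mathbf Z_n$ is the data vector, $\mathbf m_n$ its mean, $\mathbf\Sigma_n$ its covariance matrix and $\mathbf c_n$ its covariance with $Z(x^*)$. Both expressions depend on the model $(m,\varrho)$, which is almost never known.

The effect of inserting a fixed wrong model in (1.1), as the sites become dense, is well understood. Stein [20, 21] proved that the predictions remain asymptotically optimal, uniformly over all linear functionals, if the wrong Gaussian measure is equivalent to the true one. Kirchner and Bolin [9] found the exact condition. The two Cameron–Martin spaces must agree, the means must differ by an element of this space, and the covariances must be proportional up to a compact perturbation. In [4] this is worked out for nonstationary Whittle–Matérn fields.

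These results say how good a model has to be, but not whether such a model can be found from the data. The hope that the data reveal whatever matters for prediction is discussed as *Jeffreys's law* in [22, Section 4.4]. Putter and Young [14] showed that estimation is harmless when the estimated and true laws are contiguous, and verified this in some parametric models. Prediction with estimated Matérn parameters and known smoothness is treated in [8, 11]. Recent work [5, 19] gives limit theory for estimators of the spectral tail of stationary fields. For nonstationary fields, a deformation [1] or the principal symbol of the covariance [10] can be recovered from one realization. To our knowledge, there has been no criterion for deciding whether a given family of models permits optimal prediction at all.

We give a necessary and sufficient one (Theorem 3.4). Measure the distance between two models by the largest relative error in the second moment of an affine functional of the field. Then a family permits uniformly optimal prediction with correct variances if and only if it is separable for this distance. The answer does not depend on the design, and it is the same if one asks only for optimal prediction, but on all designs. When the condition holds, it suffices to insert an estimated model in (1.1). Our estimator converges to a fixed model satisfying the Kirchner–Bolin conditions, although the true model usually cannot be estimated consistently. Theorem 6.1 settles the main case that the criterion excludes, namely nonstationary fields of unknown real smoothness.

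The closest precedent is due to Ryabko [15], who showed that a class of finite-alphabet processes can be predicted in total variation exactly when it is separable in a total variation distance. Such classes are dominated by one measure, whereas ours typically contain uncountably many mutually singular laws. Our estimator adapts the pairwise comparisons of Yatracos [23] and Birgé [3]. One necessity proof uses a two-dimensional computation of the kind found in Cleveland [6] and in [9].

Section 2 describes the setting. The general results are stated in Section 3 and proved in Section 4. Section 5 simplifies the condition for two classes of covariances. Section 6 treats nonstationary Matérn fields and unknown smoothness, and Section 7 discusses limitations.

## 2. Setting and problem formulation

Let $\mathcal X$ be an infinite compact metric space, and let $V$ be the space of finite linear combinations $h=\sum_i c_i\delta_{x_i}$ of point evaluations. We write $Z(h)=\sum_i c_iZ(x_i)$. A *model* $\mu=(m,\varrho)$ consists of a continuous mean function and a continuous, strictly positive definite covariance function. Under $\mathsf P_\mu$ the field is Gaussian with these moments.

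Thus $m$ is a linear form and $\varrho$ an inner product on the infinite-dimensional space $V$, and we write $\varrho(h)=\varrho(h,h)$. Sections 3 and 4 use only this structure, so $V$ may be enlarged to contain other functionals. An operator is called *positive* if it is bounded and symmetric with spectrum in $(0,\infty)$. The letter $C$ denotes constants that may depend on the true model, but not on $n$ or on the target.

### 2.1. Kriging with a known model

For a subspace $W\subseteq V$, let $\mathcal A(W)=\{c+Z(h):c\in\mathbb R,\ h\in W\}$, with norm $\|X\|_\mu=(\mathsf E_\mu X^2)^{1/2}$. The data are $(Z(g))_{g\in H}$ for a finite-dimensional subspace $H\subset V$. The kriging predictor $h_H^\mu$ of $Z(h)$ is its orthogonal projection onto $\mathcal A(H)$. Its mean squared error is

$$v_H^\mu(h)=\min_{g\in H}\varrho(h-g),$$

which is positive for $h\notin H$. Given the data, $Z(h)$ is normal with mean $h_H^\mu$ and variance $v_H^\mu(h)$.

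### 2.2. Comparing two models

Define

$$
D_W(\mu,\tilde\mu)=\sup_{0\ne X\in\mathcal A(W)}\left|\log\frac{\mathsf E_{\tilde\mu}X^2}{\mathsf E_\mu X^2}\right|,\qquad D=D_V. \tag{2.1}
$$

Then $D$ is a metric with values in $[0,\infty]$. If $H\subseteq W$ and $h\in W\setminus H$, then $|\log(v_H^{\tilde\mu}(h)/v_H^\mu(h))|\le D_W(\mu,\tilde\mu)$.

Let $\mathcal H$ be the completion of $(V,\varrho)$. Taking $X=Z(h)-m(h)$ and $X=Z(h)-\tilde m(h)$ in (2.1), one sees that $D(\mu,\tilde\mu)<\infty$ exactly when

$$
\tilde m(h)=m(h)+\langle b,h\rangle,\qquad \tilde\varrho(h,g)=\langle Th,g\rangle \tag{2.2}
$$

for some $b\in\mathcal H$ and some positive $T$ on $\mathcal H$. In the coordinates $(c+m(h),h)\in\mathbb R\oplus\mathcal H$, the inner product of $\tilde\mu$ on $\mathcal A(V)$ is then represented by

$$
\begin{pmatrix}1&b^*\\ b&T+b\otimes b\end{pmatrix}. \tag{2.3}
$$

Consequently, among models at finite distance from $\mu$, the topology of $D$ is the norm topology of the pairs $(b,T)$.

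We write $\tilde\mu\simeq\mu$ if (2.2) holds with $T-I$ compact. In the setting of [9], finiteness of $D$ is Assumptions 3.3.I–II of that paper, and $\tilde\mu\simeq\mu$ is Assumptions 3.3.I–III with $a=1$.

### 2.3. Problem formulation

Let $\mathcal P$ be a nonempty family of models that contains the truth. A *design* is a sequence $(H_n)$ of finite-dimensional subspaces of $V$, not necessarily nested. It is *admissible* if for each $h\in V$ there are $g_n\in H_n$ such that $\|Z(h-g_n)\|_\mu\to0$ for all $\mu\in\mathcal P$. We assume that an admissible design exists. The subscript $H_n$ is abbreviated to $n$.

**Example 2.1.** (a) Let $H_n$ be spanned by the evaluations at a finite set $X_n$ whose fill distance $\sup_{x\in\mathcal X}\operatorname{dist}(x,X_n)$ tends to zero. Approximation by the nearest site shows that this design is admissible for every family.

(b) Suppose that $\mathcal X$ has no isolated points, that $(x_j)$ is dense, and that we observe $Z(x_j)+\varepsilon_j$ for $j\le n$. The errors are independent $\mathsf N(0,\tau^2)$ variables, independent of $Z$. Adjoin them to $V$ and make $\tau^2>0$ part of the model. The design is admissible, because $Z(x)$ is approximated by averages of slowly growing numbers of nearby observations, and hence so is $\varepsilon_j$.

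A *prediction rule* assigns to every finite-dimensional $H$ and every $h\notin H$ two Borel functions of the data: a prediction $\hat h_H$ and a variance $\hat v_H(h)>0$. It may depend on $\mathcal P$ and need not be linear. Along a design, the rule is *efficient* under $\mu$ if, for every $\epsilon>0$,

$$
\lim_{n\to\infty}\sup_{h\notin H_n}\mathsf P_\mu\Big(|\hat h_n-h_n^\mu|>\epsilon\sqrt{v_n^\mu(h)}\Big)=0. \tag{2.4}
$$

It is *calibrated* under $\mu$ if, for every $\epsilon>0$,

$$
\lim_{n\to\infty}\sup_{h\notin H_n}\mathsf P_\mu\Big(\big|\log\big(\hat v_n(h)/v_n^\mu(h)\big)\big|>\epsilon\Big)=0. \tag{2.5}
$$

Given the data, the mean squared error of $\hat h_n$ is $v_n^\mu(h)+(\hat h_n-h_n^\mu)^2$. So (2.4) says that its ratio to the optimal error tends to one in probability, uniformly in $h$. Together, (2.4) and (2.5) give the usual prediction intervals asymptotically exact conditional coverage.

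An *estimator* assigns to $H$ and the data a model $\hat\mu_H$, possibly outside $\mathcal P$. Its *plug-in rule* is kriging under $\hat\mu_H$, applied to the same data.

## 3. General results on compact metric spaces

The following condition will be shown to be necessary and sufficient.

**Assumption 3.1.** The metric space $(\mathcal P,D)$ is separable.

It is preserved under countable unions, and it holds for every family parametrized $D$-continuously by a separable metric space. To relate it to [9], call the equivalence classes of the relation $D<\infty$ the *components* of $\mathcal P$. In each component choose a reference model $\mu_a=(m_a,\varrho_a)$. As in (2.2), the members $\mu$ of that component are represented by pairs $(b_\mu,T_\mu)$ on the completion $\mathcal H_a$ of $(V,\varrho_a)$.

**Proposition 3.2.** *Assumption 3.1 holds if and only if*

I. *$\mathcal P$ has at most countably many components, and*

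II. *in each component, the set of operators $T_\mu$ is separable for the essential norm, that is, the operator norm modulo compact operators.*

In particular, the means within a component are unrestricted, and arbitrary compact perturbations of the covariances may be added to the family. The next theorem shows that the assumption is sufficient.

**Theorem 3.3.** *Under Assumption 3.1 there is an estimator with the following properties. For each $\mu\in\mathcal P$ there is a model $\mu^*\simeq\mu$ such that, along every admissible design,*

$$D(\hat\mu_n,\mu^*)\to0\quad\text{in }\mathsf P_\mu\text{-probability},$$

*and the plug-in rule is efficient and calibrated under $\mu$. If $\mathcal P$ has only one component, then also*

$$
\lim_{n\to\infty}\sup_{h\notin H_n}\frac{\mathsf E_\mu[(\hat h_n-Z(h))^2]}{\mathsf E_\mu[(h_n^\mu-Z(h))^2]}=1. \tag{3.1}
$$

Statement (3.1) is the optimality property of [9, Theorem 3.8], now for an estimated model. The expectation accounts for the double use of the data. Our main result adds the converse in two forms.

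**Theorem 3.4.** *For any family $\mathcal P$, the following are equivalent.*

(i) *Assumption 3.1 holds.*

(ii) *Some prediction rule is efficient under every $\mu\in\mathcal P$ along every admissible design.*

(iii) *For at least one admissible design, some prediction rule is efficient and calibrated under every $\mu\in\mathcal P$.*

(iv) *Some plug-in rule is efficient and calibrated under every $\mu\in\mathcal P$ along every admissible design.*

**Remark 3.5.** By (iii)$\Rightarrow$(iv), if the problem can be solved with the most favourable observations, then it can be solved with arbitrarily irregular dense sites. By (ii)$\Rightarrow$(iv), correct variances cost nothing once efficiency is required on all designs, and general nonlinear rules can do no more than kriging with an estimated model.

## 4. Proofs of the results

We use two facts about Gaussian variables. First, a Gaussian $X$ with $\mathsf EX^2>0$ satisfies

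$$
\mathsf P(|X|\le t)\le 3t\,(\mathsf EX^2)^{-1/2}. \tag{4.1}
$$

If the variance is at least $\mathsf EX^2/2$, bound the density by its maximum. Otherwise we may assume $t\le|\mathsf EX|/2$, and the density on $[-t,t]$ is then at most $1/(2|\mathsf EX|)$.

Second, if $y$ is a Gaussian vector in $\mathbb R^k$ with $\mathsf Eyy^\top\le\beta I$, then

$$
\big\|\,|y|^2-\mathsf E|y|^2\big\|_{L^4}\le 8\beta\sqrt k. \tag{4.2}
$$

Indeed, the variance of $|y|^2$ is at most $6k\beta^2$, and the $L^4$ norm of a quadratic Gaussian polynomial is at most three times its $L^2$ norm [7, Theorem 5.10].

*Proof of Proposition 3.2.* The components are open and disjoint. Hence $\mathcal P$ is separable if and only if there are countably many of them and each is separable. The space $\mathcal H_a$ is separable because an admissible design exists. By (2.3), a component is therefore separable exactly when its set of operators $T_\mu$ is norm separable. The compact operators on $\mathcal H_a$ form a separable space, so this is equivalent to separability modulo compact operators. ∎

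The first lemma is the sufficiency result of [9] for $a=1$, with an additional small perturbation.

**Lemma 4.1.** *Let $(H_n)$ be admissible, let $\mu\in\mathcal P$ and $\mu^*\simeq\mu$, and let $H_n\subseteq W_n\subseteq V$ be subspaces. If $\mu_n$ are nonrandom models with $D_{W_n}(\mu_n,\mu^*)\to0$, then, uniformly in $h\in W_n\setminus H_n$,*

$$\|h_n^{\mu_n}-h_n^\mu\|_\mu^2=o(v_n^\mu(h)),\qquad v_n^{\mu_n}(h)=(1+o(1))\,v_n^\mu(h).$$

*Proof.* Work in the completion of $(\mathcal A(V),\|\cdot\|_\mu)$. By (2.3), the inner product of $\mu^*$ is represented by a positive operator $I+K$ with $K$ compact. The orthogonal projections $P_n$ onto $\mathcal A(H_n)$ converge strongly to $I$, so $\|K(I-P_n)\|\to0$. The error $e=Z(h)-h_n^\mu$ lies in the range of $I-P_n$. Hence there are $\epsilon_n\to0$, independent of $h$, such that

$$|\mathsf E_{\mu_n}[eX]-\mathsf E_\mu[eX]|\le\epsilon_n\|e\|_\mu\|X\|_\mu,\qquad X\in\mathcal A(W_n).$$

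Put $g=h_n^{\mu_n}-h_n^\mu\in\mathcal A(H_n)$. Then $\mathsf E_\mu[eg]=0$ and $\mathsf E_{\mu_n}[eg]=\|g\|_{\mu_n}^2\ge C^{-1}\|g\|_\mu^2$ for large $n$. Thus $\|g\|_\mu\le C\epsilon_n\|e\|_\mu$. Taking $X=e$ gives $v_n^{\mu_n}(h)=\|e\|_{\mu_n}^2-\|g\|_{\mu_n}^2=(1+o(1))\|e\|_\mu^2$. ∎

Next we measure how much of an operator is visible in the data. Let $P_U$ denote the orthogonal projection onto $U$. For a bounded symmetric $A$, a finite-dimensional subspace $H$ and $k\le\dim H$, define the seminorm

$$\|A\|_{H,k}=\max\{k^{-1}|\operatorname{tr}(P_UA)|:U\subseteq H,\ \dim U=k\}.$$

**Lemma 4.2.** *Let $L$ be an infinite-dimensional closed subspace of a Hilbert space, and let $H_n\subset L$ satisfy $P_{H_n}\to P_L$ strongly. Let $\alpha$ be the essential norm of the compression $P_LA|_L$. Then*

$$
\liminf_n\|A\|_{H_n,k}\ge\alpha\ \text{ for each fixed }k,\qquad
\limsup_n\|A\|_{H_n,k_n}\le\alpha\ \text{ if }k_n\to\infty. \tag{4.3}
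$$

*Proof.* Let $0<\alpha'<\alpha$. The spectral subspace of the compression for $[\alpha',\infty)$ or for $(-\infty,-\alpha']$ is infinite-dimensional. Choose $k$ orthonormal vectors in it, project them onto $H_n$ and orthonormalize. The resulting vectors converge to the original ones, which gives the first bound. For the second, write the compression as the sum of an operator of norm at most $\alpha+\epsilon$ and an operator of finite rank. The latter contributes $O(1/k_n)$. ∎

The next proposition constructs the estimator. For positive $T$, let $\Pi_T$ denote the projection onto the observed subspace that is orthogonal for $\langle T\cdot,\cdot\rangle$. We allow a general ideal in place of the compact operators, as this is needed in Section 6.

**Proposition 4.3.** *Let $\mathfrak A$ be a separable, norm-closed, unital $*$-algebra of operators on a real Hilbert space $\mathcal H$. Let $\mathfrak I\subseteq\mathfrak A$ be a closed two-sided $*$-ideal, and put $\|A\|_*=\operatorname{dist}(A,\mathfrak I)$. There is a procedure that computes, from a finite-dimensional $H\subset\mathcal H$ and a linear form $Y$ on $H$, a positive $\hat T\in\mathfrak A$. For each positive $T\in\mathfrak A$ there is a positive $T^*\in T+\mathfrak I$ such that the following holds. Suppose that*

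(a) *$\dim H_n\to\infty$, and (4.3) holds with $\alpha=\|A\|_*$ for every symmetric $A\in\mathfrak A$;*

(b) *$Y_n$ is a Gaussian linear form on $H_n$ with $\mathsf E[Y_n(u)Y_n(u')]=\langle(B+R_n)u,u'\rangle$, where $B\in T+\mathfrak I$ is symmetric and $\|R_n\|\to0$.*

*Then there are nonrandom positive operators $\bar T_n$ with $\|\bar T_n-T^*\|\to0$ and $\mathsf E\|\hat T_n-\bar T_n\|\to0$, and*

$$
\sup_{u\notin H_n}\frac{\mathsf E\big[Y_n(\Pi_{\hat T_n}u-\Pi_{\bar T_n}u)^2\big]}{\operatorname{dist}(u,H_n)^2}\to0. \tag{4.4}
$$

*Proof.* **Step 1: Candidates.** Write $[A]$ for the class of $A$ in $\mathfrak A/\mathfrak I$, which is a $C^*$-algebra after complexification. The quotient map sends the symmetric elements of $\mathfrak A$ onto the separable Banach space $\mathfrak S$ of self-adjoint classes. By the Bartle–Graves theorem [2], a bounded linear surjection between Banach spaces has a continuous right inverse. Let $\sigma$ be one for this map, normalized so that $\sigma(0)=0$.

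Take a dense sequence $(s_j)$ in $\mathfrak S$ and put

$$T_j=\exp\sigma(s_j),\qquad T^*=\exp\sigma([\log T]).$$

By inserting zeros into $(s_j)$, we may assume $j^{-1}I\le T_j\le jI$. We have $[T^*]=[T]$ and $\inf_j\|T_j-T\|_*=0$. Since $s_j=\log[T_j]$, continuity of the logarithm, of $\sigma$ and of the exponential gives

$$
\omega(\eta):=\sup\{\|T_j-T^*\|:\|T_j-T\|_*\le\eta\}\to0\quad\text{as }\eta\to0. \tag{4.5}
$$

**Step 2: The procedure.** If $H=\{0\}$, set $\hat T=I$. Otherwise let $J$ be the largest integer such that $k=J^{14}\le\dim H$ and

$$
\|T_i-T_j\|_{H,k}\ge\|T_i-T_j\|_*-1/J\qquad(i,j\le J). \tag{4.6}
$$

The value $J=1$ always qualifies. Under (a), every fixed value qualifies for large $n$, so $J\to\infty$.

Let $U_{ij}\subseteq H$ attain the maximum that defines the left side of (4.6). Let $S_{ij}$ be the average of $Y(u)^2$ over an orthonormal basis of $U_{ij}$. For $l\le J$ set

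$$
r_l=\max_{i,j\le J}\big|S_{ij}-k^{-1}\operatorname{tr}(P_{U_{ij}}T_l)\big|,\qquad
w_l=\frac{e^{-Jr_l}}{\sum_{j\le J}e^{-Jr_j}},\qquad
\hat w_l=J^{-6}\lceil J^6w_l\rceil,
$$

and define $\hat T=\sum_l\hat w_lT_l$. Define $\bar r_l$ and $\bar w_l$ like $r_l$ and $w_l$, with $\mathsf ES_{ij}$ in place of $S_{ij}$, and put $\bar T=\sum_l\bar w_lT_l$.

**Step 3: Convergence of $\bar T_n$.** Fix $\eta>0$ and an index $j_0$ with $\|T_{j_0}-T\|_*<\eta$. By (a) and (b), for large $n$,

$$\bar r_{j_0}\le\|B-T_{j_0}\|_{H_n,k}+\|R_n\|\le\eta.$$

For every $l\le J$, using the subspace $U_{lj_0}$ and (4.6),

$$\bar r_l+\bar r_{j_0}\ge\|T_l-T_{j_0}\|_{H_n,k}\ge\|T_l-T\|_*-\eta-1/J.$$

If $\|T_l-T\|_*>5\eta$ and $1/J\le\eta$, it follows that $\bar r_l-\bar r_{j_0}\ge\eta$, so $\bar w_l\le e^{-J\eta}$. Therefore

$$\|\bar T_n-T^*\|\le\omega(5\eta)+J(J+\|T^*\|)e^{-J\eta}.$$

Let $n\to\infty$ and then $\eta\to0$.

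**Step 4: Fluctuations.** By (4.2), $\Xi=\max_{i,j}|S_{ij}-\mathsf ES_{ij}|$ satisfies $\|\Xi\|_{L^4}\le CJ^{1/2}k^{-1/2}\le CJ^{-6}$. The map $x\mapsto(e^{x_l}/\sum_je^{x_j})_l$ is $2$-Lipschitz from $\ell^\infty$ to $\ell^1$. Hence $|\hat w-\bar w|_1\le J^{-5}+2J\Xi$, and

$$
\big\|\,|\hat w-\bar w|_1\big\|_{L^4}\le CJ^{-5}. \tag{4.7}
$$

In particular, $\mathsf E\|\hat T_n-\bar T_n\|\le CJ^{-4}$.

**Step 5: Double use of the data.** The vector $\hat w$ has at most $(J^6+1)^J$ possible values. For each such value $z$, the operator $T(z)=\sum_lz_lT_l$ is at least $J^{-1}I$. Fix $u$ and put

$$e=u-\Pi_{\bar T}u,\qquad g_z=\Pi_{T(z)}u-\Pi_{\bar T}u\in H_n.$$

The two orthogonality relations give $\langle T(z)g_z,g_z\rangle=\langle(T(z)-\bar T)e,g_z\rangle$. Thus $\|g_z\|\le J^2|z-\bar w|_1\|e\|$. By Step 3, $\|e\|\le C\operatorname{dist}(u,H_n)$ for large $n$.

The variables $\xi_z=Y_n(g_z)/\|g_z\|$, with $0/0=0$, are Gaussian with uniformly bounded second moments. The $L^4$ norm of the maximum of $N$ such variables is at most $C\sqrt{\log 2N}$, so $\|\max_z|\xi_z|\|_{L^4}\le CJ$. Hölder's inequality and (4.7) now give

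$$\|Y_n(g_{\hat w})\|_{L^2}\le C\,J^2\cdot J^{-5}\cdot J\,\operatorname{dist}(u,H_n).$$

This proves (4.4). ∎

**Lemma 4.4.** *Suppose that $\mathcal P$ has at most countably many components, labelled $1,2,\dots$. There is a function $\hat a_H$ of the data such that $\mathsf P_\mu(\hat a_n=a)\to1$ for every admissible design and every $\mu$ in component $a$.*

*Proof.* Admissibility gives $D_{H_n}(\mu_a,\mu_{a'})\to\infty$ for $a\ne a'$. Let $N$ be the largest integer not exceeding $\dim H$ such that $D_H(\mu_a,\mu_{a'})\ge N$ for all distinct labels $a,a'\le N$. Then $N\to\infty$ along the design.

For each such pair, suitably ordered, choose $X\in\mathcal A(H)$ with $\|X\|_{\mu_a}=1$ and $\|X\|_{\mu_{a'}}\ge e^{N/2}$. Declare $a'$ the winner if $|X|>e^{N/4}$, and $a$ otherwise. By Markov's inequality and (4.1), the true component loses any one of its comparisons with probability at most $Ce^{-N/4}$. Here $C$ depends only on the distance from $\mu$ to its reference model. Let $\hat a_H$ be the label that wins all its comparisons, or $1$ if there is none. Once $N$ exceeds the true label, the error probability is at most $CNe^{-N/4}$. ∎

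*Proof of Theorem 3.3.* For component $a$, let $\mathfrak I$ be the compact operators on $\mathcal H_a$. Let $\mathfrak A$ be the closed algebra generated by $\mathfrak I$, the identity and the operators $T_\mu$. It is separable by Proposition 3.2. Apply Proposition 4.3 with $Y=Z-m_a$, and form the model $(m_a,\langle\hat T\cdot,\cdot\rangle)$. The estimator is this model for $a=\hat a_H$. By Lemma 4.4, it suffices to analyse it with $a$ equal to the true label.

Condition (a) follows from Lemma 4.2 with $L=\mathcal H_a$. Condition (b) holds with $T=T_\mu$, $B=T_\mu+b_\mu\otimes b_\mu$ and $R_n=0$. Let $\mu^*$ and $\bar\mu_n$ have mean $m_a$ and covariances given by $T^*$ and $\bar T_n$. Then $\mu^*\simeq\mu$ and $D(\bar\mu_n,\mu^*)\to0$, while $D(\hat\mu_n,\bar\mu_n)\to0$ in probability. Lemma 4.1 with $W_n=V$ gives calibration.

Moreover,

$$\hat h_n-h_n^{\bar\mu_n}=Y(\Pi_{\hat T_n}h-\Pi_{\bar T_n}h),\qquad\operatorname{dist}(h,H_n)^2\le Cv_n^\mu(h).$$

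So (4.4) and Lemma 4.1 give $\mathsf E_\mu(\hat h_n-h_n^\mu)^2=o(v_n^\mu(h))$, uniformly in $h$. This proves efficiency. With one component the label is always correct, and (3.1) follows. ∎

We turn to necessity. Write $\mathrm{TV}_H(\mu,\tilde\mu)$ for the total variation distance between the laws of the data on $H$. Call a rule *$\epsilon$-accurate at $H$ under $\mu$* if, for each $h\notin H$, the inequality $|\hat h_H-h_H^\mu|\le\epsilon\sqrt{v_H^\mu(h)}$ has $\mathsf P_\mu$-probability at least $7/8$.

**Lemma 4.5.** (a) *If a rule is $\epsilon$-accurate at $H$ under both $\mu$ and $\tilde\mu$, and $\mathrm{TV}_H(\mu,\tilde\mu)\le1/4$, then for all $h$,*

$$
\|h_H^{\tilde\mu}-h_H^\mu\|_\mu\le6\epsilon\Big(\sqrt{v_H^\mu(h)}+\sqrt{v_H^{\tilde\mu}(h)}\Big). \tag{4.8}
$$

(b) *Let $\eta\le1/2$ and $D_H(\mu,\tilde\mu)\le\eta$. Suppose that for all $h\notin H$,*

$$|\log(v_H^{\tilde\mu}(h)/v_H^\mu(h))|\le\eta,\qquad\|h_H^{\tilde\mu}-h_H^\mu\|_\mu\le\eta\sqrt{v_H^\mu(h)}.$$

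*Then $D(\mu,\tilde\mu)\le5\eta$.*

*Proof.* (a) The two accuracy events hold together with $\mathsf P_\mu$-probability at least $1/2$. Apply (4.1) to the Gaussian variable $h_H^{\tilde\mu}-h_H^\mu$.

(b) For $X=c+Z(h)$ we have $\|X\|_\mu^2=\|c+h_H^\mu\|_\mu^2+v_H^\mu(h)$, and likewise for $\tilde\mu$. So $\|X\|_{\tilde\mu}^2$ is within a factor $e^{\eta}$ of $\|c+h_H^{\tilde\mu}\|_\mu^2+v_H^\mu(h)$. The square root of the latter differs from $\|X\|_\mu$ by at most $\eta\|X\|_\mu$. ∎

*Proof of Theorem 3.4.* Theorem 3.3 gives (i)$\Rightarrow$(iv), and (iv) implies (ii) and (iii). For the two converses we cover $\mathcal P$ by countably many sets of arbitrarily small diameter. Let $\epsilon>0$ be small. In this proof all constants are absolute.

We use the following observation. The restriction of a model to a finite-dimensional $H$ is a point of a Euclidean parameter space on which $D_H$ and $\mathrm{TV}_H$ are continuous. Hence any set of models splits into countably many *cells* on each of which both distances are at most $\epsilon$.

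**(iii)$\Rightarrow$(i).** For each $\mu$ there is an $n$ such that the rule is $\epsilon$-accurate at $H_n$, and the probability in (2.5) is at most $1/8$ for all $h\notin H_n$. Sort the models according to $n$, and split each class into cells for $H_n$.

Let $\mu,\tilde\mu$ share a cell. For each $h$, the events that $\hat v_n(h)$ is within a factor $e^\epsilon$ of $v_n^\mu(h)$ and of $v_n^{\tilde\mu}(h)$ intersect. So $|\log(v_n^{\tilde\mu}(h)/v_n^\mu(h))|\le2\epsilon$. Lemma 4.5 then gives $D(\mu,\tilde\mu)\le C\epsilon$.

**(ii)$\Rightarrow$(i).** Fix an admissible design $(F_n)$. For each $\mu$ there is an $n$ such that the rule is $\epsilon$-accurate at $F_n+\mathbb R\psi$ for *every* $\psi\in V$. Otherwise we could pick an offending $\psi_n$ for each $n$, and efficiency would fail along the admissible design $(F_n+\mathbb R\psi_n)$.

Sort the models according to $n$. Write $F=F_n$, fix $\psi_0\notin F$, and split each class into cells for $F+\mathbb R\psi_0$. Let $\mu,\tilde\mu$ share a cell. Then $q=v_F^\mu$ and $\tilde q=v_F^{\tilde\mu}$ are positive definite quadratic forms on $V/F$, with $\tilde q(\psi_0)\le e^\epsilon q(\psi_0)$. Also, (4.8) holds for $H=F$.

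Put $t=\sqrt\epsilon$. We claim that $\tilde q\le(1+3t)q$. If not, there is a plane in $V/F$, containing $\psi_0$, on which the eigenvalues of $\tilde q$ relative to $q$ satisfy $\lambda_1\le1+t$ and $\lambda_2>1+3t$. Choose a $q$-orthonormal basis $\psi,h$ of this plane with $\tilde q(\psi)=r:=1+2t$. Let $\beta=\tilde q(h,\psi)$ and $H=F+\mathbb R\psi$. Comparing traces and determinants gives

$$
\beta^2=(\lambda_2-r)(r-\lambda_1)\ge\frac{t^2\lambda_2}{1+3t},\qquad
v_H^\mu(h)=1,\qquad v_H^{\tilde\mu}(h)=\frac{\lambda_1\lambda_2}{r}\le\lambda_2. \tag{4.9}
$$

Given the data on $F$, the two conditional laws of $Z(\psi)$ are normal with variances $1$ and $r$. By (4.8) for $F$, their means differ by at most $C\epsilon$ in $\|\cdot\|_\mu$. Hence $\mathrm{TV}_H(\mu,\tilde\mu)\le Ct\le1/4$, and (4.8) holds for $H$ too. But

$$h_H^\mu=h_F^\mu,\qquad h_H^{\tilde\mu}=h_F^{\tilde\mu}+\frac\beta r\big(Z(\psi)-\psi_F^{\tilde\mu}\big),$$

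so $\|h_H^{\tilde\mu}-h_H^\mu\|_\mu\ge|\beta|/r$. Thus $\beta^2\le C\epsilon^2\lambda_2$, which contradicts (4.9) for small $\epsilon$.

This proves the claim, and by symmetry $q\le(1+3t)\tilde q$. Now (4.8) for $F$ and Lemma 4.5(b) give $D(\mu,\tilde\mu)\le C\sqrt\epsilon$. ∎

## 5. Simplified necessary and sufficient conditions

We now make Assumption 3.1 explicit for covariances with common eigenfunctions and for locally stationary fields.

### 5.1. Common eigenbasis

**Corollary 5.1.** *Let $\nu$ be a finite Borel measure on $\mathcal X$, and let $(e_j)$ be an orthonormal basis of $L_2(\nu)$ consisting of continuous functions. Suppose that all models in $\mathcal P$ are centred and have uniformly convergent expansions $\varrho(x,x')=\sum_j\gamma_je_j(x)e_j(x')$ with $\gamma_j>0$. Then Assumption 3.1 holds if and only if $\mathcal P$ is separable for the pseudometric $\limsup_j|\log(\tilde\gamma_j/\gamma_j)|$.*

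*Proof.* We have $D(\mu,\tilde\mu)=\sup_j|\log(\tilde\gamma_j/\gamma_j)|$. The upper bound follows from $\varrho(h)=\sum_j\gamma_je_j(h)^2$, and the lower bound from approximating $\int e_jZ\,d\nu$ by Riemann sums. Since the space of null sequences is separable, the supremum may be replaced by the limit superior. ∎

For example, consider the stationary fields on the circle with spectrum $\theta_{|k|}(1+k^2)^{-1}$, where each $\theta_j\in\{1,2\}$. They form one component, and are all within a factor two of one Matérn-type model. Yet they are uncountably many and at mutual distance $\log2$. So no rule is efficient and calibrated for all of them, whatever the admissible design.

### 5.2. Locally stationary random fields

Let $M$ be a closed connected Riemannian manifold of dimension $d$, and let $\mathcal X\subseteq M$ be the closure of a nonempty open subset. Euclidean domains are included by placing them in a large flat torus. Put $\Lambda=(I-\Delta)^{1/2}$, and let $\|u\|_t=\|\Lambda^tu\|_{L_2(M)}$ be the norm of the Sobolev space $H^t$. Then $V\subset H^{-s}$ for $s>d/2$.

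We use these standard facts about classical pseudodifferential operators [16, 17, 18].

- **(P1)** Real powers of positive definite elliptic differential operators, in particular $\Lambda^t$, are classical and elliptic. Principal symbols multiply under composition.
- **(P2)** The norm closure of the operators of order zero on complex $L_2(M)$ contains the compact operators. The principal symbol, written $\operatorname{sym}$, induces an isometric $*$-isomorphism from its quotient by the compact operators onto $C(S^*M)$, where $S^*M$ is the unit cosphere bundle.
- **(P3)** Let $Q$ have order $r$ and principal symbol $q$. Let $\phi$ be smooth and supported in a chart, and put $\phi_\lambda=\phi e^{i\lambda x\cdot\xi}$ with $\xi\ne0$. Then $\lambda^{-r}\langle Q\phi_\lambda,\phi_\lambda\rangle\to\int|\phi|^2q(x,\xi)\,d\mathrm{vol}$ as $\lambda\to\infty$.

Let $\mathfrak A$ consist of the operators in this closure that preserve real functions. It is separable by (P2). Let $\mathfrak I$ be the ideal of those whose symbol vanishes over $\mathcal X$. Then $\|A\|_*$ is the maximum of $|\operatorname{sym}A|$ over $\mathcal X$.

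For $s>d/2$, let $\mathcal E_s$ be the family of models such that, for all $h\in V$,

$$
m(h)=\langle b,\Lambda^{-s}h\rangle,\qquad
\varrho(h)=\langle B\Lambda^{-s}h,\Lambda^{-s}h\rangle\ge c\|h\|_{-s}^2, \tag{5.1}
$$

with some $b\in L_2(M)$, some symmetric $B\in\mathfrak A$ and some $c>0$. The mean is an arbitrary element of $H^s$. Informally, the field has a local spectral density $|\xi|^{-2s}\operatorname{sym}B(x,\xi)$ at high frequencies, with arbitrary continuous dependence on location and direction.

**Lemma 5.2.** *Let $L_s$ be the closure of $\Lambda^{-s}V$ in $L_2(M)$. For symmetric $A\in\mathfrak A$, the compression of $A$ to $L_s$ has essential norm $\|A\|_*$. For $B$ as in (5.1), there is a positive $T\in B+\mathfrak I$.*

*Proof.* Let $\chi$ be smooth with $0\le\chi\le1$ and $\chi=1$ on $\mathcal X$. The operator $Q=\Lambda^{-s}\chi\Lambda^s$ is the identity on $L_s$. So $A$ has the same compression as $Q^*AQ$, whose essential norm is $\max|\chi^2\operatorname{sym}A|$. Shrinking the support of $\chi$ gives the upper bound.

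For the lower bound, let $\phi$ in (P3) be supported in the interior of $\mathcal X$. By Riemann sum approximation, $u_\lambda=\lambda^s\Lambda^{-s}\phi_\lambda$ lies in the complexification of $L_s$. By (P3), first for classical $A$ and then by norm approximation,

$$
\langle Au_\lambda,u_\lambda\rangle\to\int|\phi|^2\,|\xi|_x^{-2s}\operatorname{sym}A(x,\xi)\,d\mathrm{vol}. \tag{5.2}
$$

The $u_\lambda$ are bounded and tend weakly to zero. Concentrate $\phi$ at a point and compare with the case $A=I$. This shows that $|\operatorname{sym}A|$ is at most the essential norm over the interior of $\mathcal X$, and hence over $\mathcal X$. The same argument gives $\operatorname{sym}B\ge c$ over $\mathcal X$. Take $T=\max(B,c)$, defined by functional calculus. ∎

**Corollary 5.3.** *The family $\bigcup_{s\in\Sigma}\mathcal E_s$ satisfies Assumption 3.1 if and only if $\Sigma\subset(d/2,\infty)$ is countable.*

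*Proof.* Any two models in $\mathcal E_s$ are at finite distance, and $\mathcal E_s$ is separable because $\mathfrak A$ and $L_2(M)$ are. By (5.2), the norms $\|\cdot\|_{-s}$ are pairwise inequivalent on $V$. So different values of $s$ give different components. ∎

## 6. Applications

### 6.1. Stationary and nonstationary Matérn fields

Let $\mathcal C$ be a positive definite elliptic classical operator of order $-2s$ on $M$, preserving real functions. Then $B=\Lambda^s\mathcal C\Lambda^s$ is nonnegative, injective and Fredholm, hence positive. So the centred field with covariance operator $\mathcal C$, restricted to $\mathcal X$, belongs to $\mathcal E_s$. By (P1), this covers the generalized Whittle–Matérn fields [13]

$$(\kappa^2-\nabla\cdot G\nabla)^{s/2}(\tau Z)=\mathcal W\quad\text{on }M,$$

where $\mathcal W$ is white noise, $\kappa,\tau>0$ are smooth functions and $G$ is a smooth positive definite tensor. The sphere is one example of such an $M$.

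For $\mathcal X\subset\mathbb R^d$, consider a stationary field with spectral density $f(\omega)=(1+|\omega|^2)^{-s}g(\omega)$. Assume that $g$ is even, and is positive and continuous on the radial compactification of $\mathbb R^d$. Then $\varrho(h)$ is comparable to $\|h\|_{-s}^2$ on $V$. If $g$ is a classical symbol, cutting off the covariance kernel outside a neighbourhood of $\mathcal X\times\mathcal X$ gives a classical operator on the torus. A general $g$ is a uniform limit of such symbols. Hence the field belongs to $\mathcal E_s$. This includes anisotropic Matérn fields with smoothness $\nu=s-d/2$. Since the calculus is invariant under changes of coordinates, it extends to smooth deformations of these fields and to their products with smooth positive functions.

By Corollary 5.3 and Theorem 3.3, *a single estimator makes kriging efficient and calibrated for all these fields with rational $s$*. This holds uniformly over all linear functionals and on every sequence of sites with vanishing fill distance. The mean in $H^s$, the coefficient functions and the deformation are all unknown. The same is true with an unknown nugget, as in Example 2.1(b), because the nugget adds at most the absolute log-ratio of the two error variances to $D$.

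### 6.2. Unknown real smoothness

The full family $\mathcal E=\bigcup_{s>d/2}\mathcal E_s$ violates Assumption 3.1. The reason is that a small error in $s$ is amplified without bound at fine scales. We now find exactly which scales are affected.

Let $X_n\subset\mathcal X$ be finite sets with fill distance $\ell_n\to0$. Assume that they are *polynomially separated*: for some fixed $p$, distinct sites are at least $\ell_n^p$ apart. On a Lipschitz domain this holds for grids and, almost surely, for independent uniform sites. Say that a target $h\notin H_n$ has *resolution $q$* if distinct points of $X_n\cup\operatorname{supp}h$ are at least $q$ apart.

**Theorem 6.1.** *Consider a polynomially separated design and numbers $q_n>0$. Restrict the suprema in (2.4) and (2.5) to targets of resolution $q_n$.*

(i) *If $\limsup_n\log q_n/\log\ell_n<\infty$, there is an estimator whose plug-in rule is efficient and calibrated under every $\mu\in\mathcal E$. One estimator serves for all such designs and all such $(q_n)$.*

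(ii) *If $\limsup_n\log q_n/\log\ell_n=\infty$, no prediction rule is calibrated under every $\mu\in\mathcal E$.*

*Proof of (i).* Enlarge $p$ so that $q_n\ge\ell_n^p$ for large $n$. Let $\mu\in\mathcal E_s$ and $\gamma=\gamma(s)=\frac12\min(1,s-d/2)$.

**Step 1: Small errors in $s$.** Let $h=\sum_ic_i\delta_{x_i}$ have $\ell_n^p$-separated support. Since $s-\gamma>d/2$, we have $\|h\|_{\gamma-s}\le C\sum_i|c_i|$. Testing $h$ against a sum of disjoint bumps with values $\operatorname{sign}c_i$ at $x_i$ gives $\sum_i|c_i|\le C\ell_n^{-p\lceil s\rceil}\|h\|_{-s}$. Put $u=\Lambda^{-s}h$ and $p'=p\lceil s\rceil+1$. For large $n$ and every $\Omega\ge1$, it follows that

$$
\|\mathbf 1_{\{\Lambda>\Omega\}}\Lambda^{\gamma/2}u\|\le\Omega^{-\gamma/2}\ell_n^{-p'}\|u\|. \tag{6.1}
$$

Now let $(t_n-s)\log\ell_n\to0$, and split the spectrum of $\Lambda$ at $\Omega=\ell_n^{-4p'/\gamma}$. Below $\Omega$ we have $|\lambda^{s-t_n}-1|\le\Omega^{|s-t_n|}-1\to0$. Above it, $|\lambda^{s-t_n}-1|\le\lambda^{\gamma/2}$ for large $n$. Hence, uniformly over all such $h$,

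$$
\|\Lambda^{-t_n}h-\Lambda^{-s}h\|=o(1)\,\|\Lambda^{-s}h\|. \tag{6.2}
$$

**Step 2: Estimating $s$.** We use tapered Fourier coefficients, as in [5, 12]. Fix a real smooth $\phi\ne0$, supported in the interior of $\mathcal X$ and in the part $|x_1|<\pi$ of a chart. For integers $k$ and $\lambda\ge2$, put

$$\phi_k=\phi e^{ikx_1},\qquad S_\lambda=\frac1\lambda\sum_{k=\lambda+1}^{2\lambda}\Big|\int\phi_kZ\,d\mathrm{vol}\Big|^2.$$

By (5.2) with $A=B+b\otimes b$, the quantity $\lambda^{2s}\mathsf E_\mu S_\lambda$ has a finite positive limit.

The numbers $\langle f,\phi_k\rangle$ are Fourier coefficients of a function of $x_1$ whose $H^s$ norm is at most $C\|f\|_s$. By duality, $\|\sum_{k=\lambda+1}^{2\lambda}z_k\phi_k\|_{-s}\le C\lambda^{-s}|z|$. Applying (4.2) to the real and imaginary parts of the integrals gives

$$S_\lambda/\mathsf E_\mu S_\lambda=1+O_{\mathsf P}(\lambda^{-1/2}).$$

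Let $\tilde S_\lambda$ be the statistic obtained by replacing $Z(x)$ with the value at a nearest site. Since $H^s$ embeds in the Hölder space $C^\gamma$, each integral changes by at most $C\ell_n^\gamma$ in $L^2(\mathsf P_\mu)$. Thus $\tilde S_\lambda^{1/2}-S_\lambda^{1/2}=O_{\mathsf P}(\ell_n^\gamma)$. Define

$$\tilde s(\lambda)=\frac{\log(\tilde S_\lambda/\tilde S_{\lambda^2})}{2\log\lambda}.$$

For nonrandom $\lambda_n\to\infty$ with $\lambda_n^{2s+1}\ell_n^\gamma=O(1)$, we obtain

$$
\tilde s(\lambda_n)=s_n+O_{\mathsf P}(\lambda_n^{-1/2}),\qquad s_n=s+o(1/\log\lambda_n), \tag{6.3}
$$

where $s_n$ is nonrandom.

In particular, the pilot estimate $\check s=\tilde s(\lceil\log(1/\ell_n)\rceil)$ is consistent. Put $\hat N=\lceil(2\check s+1)/\gamma(\check s)\rceil+1$. Let $\hat s$ be $\tilde s(\lceil\ell_n^{-1/\hat N}\rceil)$, rounded down to a multiple of $(\log\ell_n)^{-2}$. If this is undefined, or if either estimate is at most $d/2$, put $\hat s=d$.

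With probability tending to one, $\hat N$ takes one of two fixed values, each at least $(2s+1)/\gamma$. For each of these, (6.3) leaves at most two likely outcomes of the rounding. So, with probability tending to one, $\hat s$ equals one of four nonrandom numbers $t_n$, each satisfying $(t_n-s)\log\ell_n\to0$.

**Step 3: The estimator.** For $t>d/2$, apply Proposition 4.3 with $\mathfrak A$ and $\mathfrak I$ from Section 5.2, the subspace $\Lambda^{-t}H_n\subset L_2(M)$ and the form $Y(\Lambda^{-t}g)=Z(g)$. Call the result $\hat T_{n,t}$. Let $\hat\mu_{n,t}$ be the centred model with

$$\varrho(h)=\langle\hat T_{n,t}\Lambda^{-t}h,\Lambda^{-t}h\rangle.$$

Our estimator is $\hat\mu_{n,\hat s}$. By Step 2 and a union bound, it suffices to treat a nonrandom sequence $t=t_n$ with $(t_n-s)\log\ell_n\to0$.

Take any sequence of targets $h^{(n)}$ of resolution $q_n$, and put $W_n=H_n+\mathbb Rh^{(n)}$. Then (6.2) holds on $W_n$. By polar decomposition, there are isometries from $\Lambda^{-s}H_n$ onto $\Lambda^{-t_n}H_n$ that move unit vectors by $o(1)$. Condition (a) of Proposition 4.3 therefore follows from Lemma 4.2 with $L=L_s$ and from Lemma 5.2. By (6.2), condition (b) holds with $B+b\otimes b$ in place of $B$, and with $T$ from Lemma 5.2.

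Let $\mu^*$ be the centred model built from $(T^*,s)$, and $\bar\mu_n$ the one built from $(\bar T_n,t_n)$. As $T^*-B\in\mathfrak I$, Lemma 5.2 gives $\mu^*\simeq\mu$. By (6.2), $D_{W_n}(\bar\mu_n,\mu^*)\to0$ and

$$\operatorname{dist}(\Lambda^{-t_n}h^{(n)},\Lambda^{-t_n}H_n)^2\le Cv_n^\mu(h^{(n)}).$$

Also $D(\hat\mu_{n,t_n},\bar\mu_n)\to0$ in probability. Lemma 4.1 and (4.4) now give efficiency and calibration at $h^{(n)}$, exactly as in the proof of Theorem 3.3. The targets were arbitrary, so the convergence is uniform. ∎

*Proof of (ii).* Pass to a subsequence along which $\log q_n/\log\ell_n\to\infty$. Let $\theta=(s,g)$ range over the complete metric space $[d,d+1]\times C_0([1,\infty))$. The centred model with

$$\varrho_\theta(h)=\|e^{g(\Lambda)}\Lambda^{-s}h\|^2$$

belongs to $\mathcal E_s$, because $e^{2g(\Lambda)}-I$ is compact.

Suppose that a rule is calibrated under all these models. Let $\mathcal G_N$ be the set of $\theta$ such that, for all $n\ge N$ and all targets of resolution $q_n$,

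$$\mathsf P_\theta\big(|\log(\hat v_n(h)/v_n^\theta(h))|\le1\big)\ge3/4.$$

These sets cover the parameter space. By Baire's theorem, some $\mathcal G_N$ is dense in a ball, whose centre $\theta=(s,g)$ may be taken with $s<d+1$.

Let $c$ and $p''$ be large constants, and put $\eta_n=c/\log(1/q_n)$ and $\Omega_n=\ell_n^{-p''}$. Choose $g_n\in C_0([1,\infty))$ with $0\le g_n\le\log\Omega_n$ and $g_n(\lambda)=\log\lambda$ for $\lambda\le\Omega_n$. Since $\eta_n\log\Omega_n\to0$, we have

$$\theta_n:=(s+\eta_n,\ g+\eta_ng_n)\to\theta.$$

The spectral multipliers of $\theta_n$ and $\theta$ agree up to $\Omega_n$, and that of $\theta_n$ is smaller beyond. By (6.1), $D_{H_n}(\theta_n,\theta)\le C\Omega_n^{-\gamma}\ell_n^{-2p'}$ if $p''$ is large. As $\dim H_n\le C\ell_n^{-pd}$, we can fix $p''$ so that $\mathrm{TV}_{H_n}(\theta_n,\theta)\to0$.

Since $q_n=o(\ell_n^p)$, there is a target $h$ of resolution $q_n$ that is a finite difference of order $d+2$, with step comparable to $q_n$, in a fixed interior chart. The Fourier transform gives $\|h\|_{-t}^2\le Cq_n^{2t-d}$ for $t\in[d,d+1]$. Hence

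$$v_n^{\theta_n}(h)\le\varrho_{\theta_n}(h)\le Ce^{-2c}q_n^{2s-d}.$$

On the other hand, a bump of radius $q_n/2$ at the first point of $h$ vanishes at its other points and at all sites, and has $H^s$ norm at most $Cq_n^{d/2-s}$. Testing against it gives $v_n^\theta(h)\ge C^{-1}q_n^{2s-d}$. For large $n$, these constants do not depend on $c$.

Choose $c$, and then $n\ge N$, so large that $\theta_n$ lies in the ball and

$$v_n^{\theta_n}(h)<e^{-2}v_n^\theta(h),\qquad\mathrm{TV}_{H_n}(\theta_n,\theta)<1/2.$$

For this fixed $n$ and $h$, all these quantities are continuous in the parameters. Both inequalities therefore hold for two nearby points of $\mathcal G_N$. Their calibration events then intersect, which forces the two variances to be within a factor $e^2$. This is a contradiction. ∎

## 7. Discussion

The conditions of [9] identify the part of a model that matters for prediction. Theorem 3.4 shows that this part can be learned from one realization, for all designs at once, precisely when the family is separable. This gives Jeffreys's law a general form and marks its limits. The example after Corollary 5.1 shows that relevant features can be impossible to learn even among stationary fields of known smoothness.

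The convergence is uniform in the target but pointwise in the model, and we give no rates. The estimator establishes what is attainable and is not a practical algorithm. We have not shown that likelihood methods attain the same range. A difference confined to a sparse set of directions can spoil uniform optimality while contributing little to the likelihood, which is why our estimator compares selected subspaces.

Three questions remain open here. The first is to characterize the families that permit efficiency alone, without calibration, on one given design. The second is to extend Theorem 6.1 to spatially varying smoothness. The third is to remove Gaussianity, which we used for concentration and for comparing the laws of the data.
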